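\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,mathtools,enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem*{notation}{Notation}

\newcommand{\m}[1]{\mathsf{#1}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Var}{\mathcal{V}\m{ar}}
\newcommand{\AP}{\m{AP}}
\newcommand{\lab}[1]{\widehat{#1}}
\newcommand{\lto}{\rightharpoonup}
\newcommand{\desc}{\xrightharpoonup{\rhd\,}}
\newcommand{\diverges}{\xrightharpoonup{\infty\,}}
\newcommand{\wt}[1]{\lVert #1 \rVert}
\newcommand{\fillin}[1]{\langle #1 \rangle}
\newcommand{\runin}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Completeness for Conditional Complexity]{A Short Completeness Proof
for the Complexity Transformation of Conditional Term Rewriting}
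\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kop, Middeldorp, and Sternagel showed that the complexity of a strong
constructor-based conditional rewrite system, failed evaluations of
conditions included, coincides with that of an unconditional
context-sensitive system obtained by a transformation. We give a short
and self-contained proof of this theorem. Its difficult half,
completeness, is derived from one lemma on concatenating reductions. The
lemma serves for both cost and non-termination, and it does not
distinguish successful from failed rule applications.
\end{abstract}

\maketitle

\section{Introduction}

Applying a conditional rewrite rule takes work, and this work has been
done even if the rule turns out not to apply. Kop, Middeldorp, and
Sternagel~\cite{KMS15,KMS17} defined a notion of complexity which counts
it. Their definition uses a relation $\lto$ on terms whose defined
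symbols are labeled with the rules that remain to be tried. To make
unconditional methods applicable, they transform a conditional system
$\RR$ into a context-sensitive rewrite system $\Xi(\RR)$. Their main
result \cite[Theorems~5.11 and~5.12]{KMS17} says that this transformation
changes neither derivation heights nor termination.

One half of the result is a direct simulation of $\lto$ by $\Xi(\RR)$.
The other half, \emph{completeness}, has to answer the following
question: Why can $\Xi(\RR)$ not do more work than $\lto$, given that it
may suspend the evaluation of a condition, and then copy or discard the
suspended computation? The only proof we know is the one in
\cite[Appendix~A]{KMS17}. It rebuilds each rule application with a family
of substitutions, keeps an account of costs for each variable of the
rule, and repeats the analysis of rule applications for minimal
non-terminating terms.

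\runin{Contribution.}
We prove the full theorem without this bookkeeping. We call a reduction
in $\Xi(\RR)$ \emph{focused} if it never walks away from a rule attempt
it is working on. Focused reductions from labeled terms are just
$\lto$-reductions written out step by step. An arbitrary reduction is made
focused by working backwards from its end, and at each stage we ask a
single question: Does the rest of the reduction ever touch a copy of the
attempt that was left unfinished? If so, the work on the attempt is
postponed. If not, the attempt is finished at once. Neither operation
lowers the cost or the length. The statement about cost gives the
complexity bound, and the statement about length gives the result on
termination. No result of \cite{KMS17} is assumed, and the only outside
fact we need is K\"onig's lemma.

\runin{Organization.}
Section~\ref{sec:preliminaries} contains the definitions of $\lto$ and
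$\Xi(\RR)$. Section~\ref{sec:analysis} illustrates the difficulty, which
is resolved in Section~\ref{sec:focus}. The two halves of the theorem are
proved in Section~\ref{sec:main}. In Section~\ref{sec:conclusion} we
compare the argument with earlier work.

\section{Preliminaries}
\label{sec:preliminaries}

We use the standard terminology of term rewriting~\cite{BN98} and of
context-sensitive rewriting~\cite{L98}. A position $p$ is \emph{at or
below} $q$ if $q$ is a prefix of $p$. A replacement map declares some
arguments of each function symbol to be \emph{active}. A position is
active if the path to it passes through active arguments only, and
context-sensitive steps are restricted to active positions. The
definitions in this section are those of \cite{KMS17}, in a more compact
notation.

Let $\RR$ be a set of conditional rules
\[
\rho\colon f(\ell_1,\dots,\ell_n) \to r \Leftarrow
a_1 \approx b_1, \dots, a_k \approx b_k \qquad (k \geqslant 0)
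\]
The root symbols of left-hand sides are \emph{defined}, all other symbols
are \emph{constructors}, and $\RR{\restriction}f$ is the set of rules
with root symbol $f$. We put $b_0 = f(\ell_1,\dots,\ell_n)$ and
$a_{k+1} = r$. Throughout the paper $\RR$ is a \emph{strong CCTRS}. This
means that each set $\RR{\restriction}f$ is finite and that in every rule
\begin{itemize}
\item
$\ell_1,\dots,\ell_n,b_1,\dots,b_k$ are linear constructor terms, no two
of which share a variable,
\item
$\Var(a_i) \subseteq \Var(b_0,\dots,b_{i-1})$ for
$1 \leqslant i \leqslant k+1$.
\end{itemize}
Whenever a rule $\rho$ is under discussion, the letters $f$, $\ell_i$,
$r$, $a_i$, $b_i$, and $k$ refer to it.

\subsection{Labeled Reduction}

\emph{Labeled terms} are built from variables, constructors, and symbols
$f_R$ with $f$ defined and $R \subseteq \RR{\restriction}f$. We write
$\lab{t}$ for the result of giving every defined symbol $f$ in $t$ the
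label $\RR{\restriction}f$. A \emph{labeled normal form} is a labeled
term in which all labels are empty. A labeled term \emph{refutes} a linear
constructor term $b$ if it is an instance of a linear labeled normal form
which, with its variables renamed apart, does not unify with $b$.

\begin{defi}
\label{def:labeled}
The relations $\lto$ and $\desc$ on labeled terms, and the cost of
$\lto$-steps, are defined inductively. Let $s|_p = f_R(s_1,\dots,s_n)$
and $\rho \in R$, and put
$s' = s[f_{R \setminus \{\rho\}}(s_1,\dots,s_n)]_p$.
\begin{itemize}
\item
\emph{Mismatch.} If some $s_i$ refutes $\ell_i$ then $s \lto s'$ with
cost $0$.\footnote{Definition~4.5 of \cite{KMS17} asks for a linear tuple
of labeled normal forms which generalizes $(s_1,\dots,s_n)$ and does not
unify with $(\ell_1,\dots,\ell_n)$. By linearity this is the same
requirement.}
\end{itemize}
For the other clauses let $1 \leqslant j \leqslant k+1$ and let $\sigma$
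map variables to labeled terms. Suppose $s_i = \ell_i\sigma$ for
$1 \leqslant i \leqslant n$, and suppose there are reductions
$\lab{a}_i\sigma \lto^* b_i\sigma$ for $1 \leqslant i < j$ with total
cost $N$.
\begin{itemize}
\item
\emph{Success.} If $j = k+1$ then $s \lto s[\lab{r}\sigma]_p$ with cost
$N+1$.
\item
\emph{Failure.} If $j \leqslant k$ and $\lab{a}_j\sigma \lto^* t$ with
cost $M$ for some $t$ that refutes $b_j$, then $s \lto s'$ with cost
$N+M$.
\item
\emph{Descent.} If $j \leqslant k$ then
$s \desc \lab{a}_j\sigma$.\footnote{The index range printed in
Definition~4.10 of \cite{KMS17} omits descent into the first condition.
This is a misprint, as that case is used in their Lemma~4.11 and
Example~4.17.}
\end{itemize}
A step comes with the reductions that justify it (such reductions are
called \emph{complexity-conscious} in \cite{KMS17}), and the cost of a
reduction is the sum of the costs of its steps. We write $s \diverges$ if
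an infinite sequence of $\lto$ and $\desc$ steps starts in $s$.
\end{defi}

\subsection{The TRS $\Xi(\RR)$}

\begin{defi}
The set $\AP(b)$ of \emph{anti-patterns} of a linear constructor term $b$
is empty if $b$ is a variable. For $b = g(t_1,\dots,t_n)$ it consists of
\begin{itemize}
\item
the terms $h(x_1,\dots,x_m)$, where $h$ is a constructor other than $g$
or a symbol $f_\varnothing$,
\item
the terms $g(x_1,\dots,x_{i-1},v,x_{i+1},\dots,x_n)$ with
$1 \leqslant i \leqslant n$ and $v \in \AP(t_i)$.
\end{itemize}
All variables in an anti-pattern are fresh and distinct.
\end{defi}

\begin{lem}
\label{lem:AP}
A labeled term refutes $b$ if and only if it is an instance of a member
of $\AP(b)$.
\end{lem}

\begin{proof}
We use induction on $b$. No term refutes a variable. Let
$b = g(t_1,\dots,t_n)$. A linear term without variables in common with
$b$ fails to unify with $b$ exactly if its root is a function symbol
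other than $g$, or it is $g(u_1,\dots,u_n)$ and some $u_i$ fails to unify
with $t_i$. So a labeled term refutes $b$ exactly if its root is a
constructor other than $g$ or a symbol $f_\varnothing$, or it is
$g(s_1,\dots,s_n)$ and some $s_i$ refutes $t_i$. By the induction
hypothesis these are the instances of the members of $\AP(b)$.
\end{proof}

\begin{notation}
The system $\Xi(\RR)$ stores labels in extra arguments. Let
$\RR{\restriction}f = \{\rho_1,\dots,\rho_m\}$. For a label $R$, let the
\emph{flag} $c_l$ be the constant $\top$ if $\rho_l \in R$ and $\bot$
otherwise. The encoding $\zeta$ of \cite{KMS17} replaces every
$f_R(\vec{s})$ by $f(\vec{s},c_1,\dots,c_m)$. There is also a symbol
$f_i^j$ for the evaluation of the $j$-th condition of $\rho_i$. For
$\rho = \rho_i \in R$ we abbreviate
\[
f_i^j(\vec{s},c_1,\dots,c_{i-1},t_1,\dots,t_j,c_{i+1},\dots,c_m)
\qquad\text{to}\qquad
f_R^{\rho,j}(\vec{s},t_1,\dots,t_j)
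\]
In every reduct of a term $\zeta(s)$ the flag arguments are constants at
inactive positions. We may therefore regard flags as part of the function
symbols, and we do so from now on. Then $\zeta$ is the identity, and
instantiating the flag variables in \cite[Definition~5.6]{KMS17} gives
the following rules.
\end{notation}

\begin{defi}
For every rule $\rho$ and every label $R$ with $\rho \in R$, the TRS
$\Xi(\RR)$ contains
\begin{align}
f_R(\vec{\ell}) &\to \lab{r}
&& \text{if $k = 0$} \label{r1} \\
f_R(\vec{\ell}) &\to f_R^{\rho,1}(\vec{\ell},\lab{a}_1)
&& \text{if $k > 0$} \label{r2} \\
f_R^{\rho,k}(\vec{\ell},b_1,\dots,b_k) &\to \lab{r}
&& \text{if $k > 0$} \label{r3} \\
f_R^{\rho,j}(\vec{\ell},b_1,\dots,b_j) &\to
f_R^{\rho,j+1}(\vec{\ell},b_1,\dots,b_j,\lab{a}_{j+1})
&& 1 \leqslant j < k \label{r4} \\
f_R^{\rho,j}(\vec{\ell},b_1,\dots,b_{j-1},v) &\to
f_{R \setminus \{\rho\}}(\vec{\ell})
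&& 1 \leqslant j \leqslant k,\ v \in \AP(b_j) \label{r5} \\
f_R(y_1,\dots,v,\dots,y_n) &\to
f_{R \setminus \{\rho\}}(y_1,\dots,v,\dots,y_n)
&& 1 \leqslant j \leqslant n,\ v \in \AP(\ell_j) \label{r6}
\end{align}
In \eqref{r6} the term $v$ is the $j$-th argument and the other arguments
are distinct fresh variables. Rules \eqref{r1} and \eqref{r3} have cost
$1$ and the others have cost $0$. We call the symbols $f_R^{\rho,j}$
\emph{busy}. Only the last argument of a busy symbol is active, whereas
all arguments of the other symbols are. From now on $\to$ denotes the
resulting context-sensitive rewrite relation.
\end{defi}

Observe that $\Xi(\RR)$ is left-linear and that busy symbols occur in its
rules only at root positions. The labeled terms are the terms without
busy symbols.

\section{Analysis}
\label{sec:analysis}

One might hope to turn a $\to$-reduction into a $\lto$-reduction by
finishing every attempt as soon as it is started, or else by starting it
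only when its result is needed. Either policy can lower the cost.

\begin{exa}
\label{ex:analysis}
Consider the rules
\[
\m{c} \to \m{0} \qquad
\m{g} \to \m{0} \Leftarrow \m{c} \approx \m{0} \qquad
\m{d}(x) \to \m{p}(x,x) \qquad
\m{e}(x) \to \m{0}
\]
We omit labels and write $\m{g}^1$ for the busy symbol. The reduction
\[
\m{d}(\m{g}) \to \m{d}(\m{g}^1(\m{c})) \to \m{d}(\m{g}^1(\m{0})) \to
\m{p}(\m{g}^1(\m{0}),\m{g}^1(\m{0})) \to \m{p}(\m{0},\m{g}^1(\m{0})) \to
\m{p}(\m{0},\m{0})
\]
has cost $4$. Finishing the attempt on $\m{g}$ before $\m{d}$ is reduced
gives cost $3$, and postponing it gives cost $5$. For
\[
\m{e}(\m{g}) \to \m{e}(\m{g}^1(\m{c})) \to \m{e}(\m{g}^1(\m{0})) \to \m{0}
\]
the situation is reversed. This reduction has cost $2$. Finishing the
attempt gives cost $3$, and postponing it gives cost $1$.
\end{exa}

The right choice thus depends on the future of the suspended attempt.
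This suggests treating the steps of a reduction from last to first, so
that the future is known when the choice is made.

\section{Focused Reductions}
\label{sec:focus}

\subsection{Focus and Progress}

\begin{defi}
Consider a step at position $p$. If it uses a rule of type \eqref{r2} or
\eqref{r4} then its \emph{focus} is $p$. Otherwise its focus is the
position of the nearest busy symbol strictly above $p$. If in the latter
case there is no such symbol, the step is \emph{closed} and its focus is
the root position $\epsilon$.

A finite or infinite reduction is \emph{focused} if each step after the
first takes place at or below the focus of the preceding step. A finite
reduction is \emph{closed} if it is empty or its last step is closed.
\end{defi}

Two facts are immediate from the definition.
\begin{enumerate}[label=(F\arabic*)]
\item
\label{F1}
The focus of a step at $p$ is a prefix of $p$. It depends only on $p$, the
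rule, and the symbols strictly above $p$. Unless the step is closed, the
resulting term has a busy symbol at the focus.
\item
\label{F2}
Let $C$ be a context with its hole at an active position $d$. If
$u \to u'$ has focus $q$ and is not closed, then $C[u] \to C[u']$ has
focus $dq$. If $u \to u'$ is closed, then the focus of $C[u] \to C[u']$
is $\epsilon$ or a proper prefix of $d$. Consequently, a reduction is
focused if and only if its image in $C$ is focused.
\end{enumerate}

Next we show that an attempt cannot get stuck. A term is
\emph{well-formed} if it is ground and each of its subterms with a root
$f_R^{\rho,j}$ is an instance of
$f_R^{\rho,j}(\vec{\ell},b_1,\dots,b_{j-1},y)$, where $y$ is a fresh
variable. In particular, ground labeled terms are well-formed, and so are
subterms of well-formed terms.

\begin{lem}
\label{lem:progress}
Let $s$ be well-formed.
\begin{enumerate}[label=(\alph*)]
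\item
Every reduct of $s$ is well-formed.
\item
If $s$ is not a labeled normal form then $s$ is reducible.
\item
Every finite focused reduction from $s$ can be extended to a focused
reduction that is closed or infinite.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $s \to t$. A subterm of $t$ with a busy root is a copy of a
subterm of $s$, or it is created by \eqref{r2} or \eqref{r4} in the
required shape, or it lies strictly above the step, in which case only its
last argument has changed.

(b) We use induction on $s$. By the induction hypothesis we may assume
that all active arguments of $s$ are labeled normal forms. Being ground,
such an argument either is an instance of a given linear constructor term
$b$ or refutes $b$. In the second case it is an instance of a member of
$\AP(b)$, by Lemma~\ref{lem:AP}. If the root of $s$ is $f_R^{\rho,j}$, we
apply this to the last argument and $b_j$, and find that \eqref{r3},
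\eqref{r4}, or \eqref{r5} applies. Otherwise the root is some $f_R$ with
$R \neq \varnothing$. We pick $\rho \in R$, compare the arguments with
$\ell_1,\dots,\ell_n$, and find that \eqref{r1}, \eqref{r2}, or
\eqref{r6} applies. In both cases left-linearity allows the arguments to
be matched independently.

(c) As long as the last step is not closed, its focus is an active
position holding a busy symbol. The subterm there is reducible by (a) and
(b), and we append a step in it.
\end{proof}

\subsection{Arbitrary versus Focused Reduction}

The next lemma is the heart of the paper. In it, $\wt{\gamma}$ may be
read throughout as the cost of the reduction $\gamma$, or throughout as its
length. Under both readings we set $\wt{\gamma} = \infty$ if $\gamma$ is
infinite.

\begin{lem}
\label{lem:concat}
Let $s$ be well-formed, and let $\alpha\colon s \to^+ t$ be a focused
reduction all of whose steps take place at or below the focus $q$ of its
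last step. For every focused reduction $\beta$ from $t$ there is a
focused reduction $\gamma$ from $s$ with
$\wt{\gamma} \geqslant \wt{\alpha} + \wt{\beta}$.
\end{lem}

\begin{proof}
We use induction on the length of $q$. If $q = \epsilon$ then $\alpha$
followed by $\beta$ is focused. So let $q \neq \epsilon$. Then $s = C[u]$
and $t = C[u']$ for a context $C$ with its hole at $q$, and the root of
$u'$ is busy. By \ref{F2}, $\alpha$ is the image in $C$ of a focused
reduction $\alpha_0\colon u \to^+ u'$ whose last step has focus
$\epsilon$ and is not closed.

Let $\beta$ be $t = t_0 \to t_1 \to \cdots$, where step $i$ leads from
$t_i$ to $t_{i+1}$ and takes place at position $p_i$. We mark the copies
of $u'$ that $\beta$ has not yet touched by a variable $x$. Writing
$T\fillin{w}$ for $T\{x \mapsto w\}$, we define terms $T_i$ with
$t_i = T_i\fillin{u'}$, starting from $T_0 = C[x]$.
\begin{itemize}
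\item
Suppose $p_i$ is at or below a position $d_i$ of $x$ in $T_i$. We say
that step $i$ \emph{enters} $u'$, and we put
$T_{i+1} = T_i[t_{i+1}|_{d_i}]_{d_i}$. For every term $w$ we have
\[
(T_i\fillin{w})[u']_{d_i} \to T_{i+1}\fillin{w}
\]
\item
Otherwise $T_i$ has a function symbol at $p_i$. The left-hand side used
in step $i$ is linear and has no busy symbol below its root, whereas the
root of $u'$ is busy. Hence it already matches $T_i|_{p_i}$. We let
$T_{i+1}$ be the result of this step on $T_i$. For every term $w$ we have
\[
T_i\fillin{w} \to T_{i+1}\fillin{w}
\]
\end{itemize}
In both cases $p_i$ is a position of $T_{i+1}$. Moreover, the displayed
step has the same rule and position as step $i$, and the same symbols
above that position. So it has the same cost and, by \ref{F1}, the same
focus. We distinguish two cases.

\smallskip
\emph{Some step enters $u'$.} We postpone $\alpha$. Take the displayed
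steps for $w = u$, and before each entering step $i$ insert a copy of
$\alpha_0$ at the active position $d_i$. This copy leads from
$T_i\fillin{u}$ to $(T_i\fillin{u})[u']_{d_i}$. We obtain a reduction
$\gamma$ from $T_0\fillin{u} = s$ that contains all steps of $\beta$ and
at least one copy of $\alpha_0$. Hence
$\wt{\gamma} \geqslant \wt{\alpha} + \wt{\beta}$.

To see that $\gamma$ is focused, it suffices to look at the inserted
copies. By \ref{F2} the copy at $d_i$ is focused, and its last step has
focus $d_i$, which is a prefix of $p_i$. If $i > 0$, the copy is preceded
by step $i-1$, say with focus $o$. Since $\beta$ is focused, $o$ is a
prefix of $p_i$ as well, so $o$ and $d_i$ are comparable. Being a prefix
of $p_{i-1}$, $o$ is a position of $T_i$, and $d_i$ is a leaf of $T_i$.
Therefore $o$ is a prefix of $d_i$, and the copy starts at or below $o$.

\smallskip
\emph{No step enters $u'$.} We finish the attempt. Extend $\alpha$ as in
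Lemma~\ref{lem:progress}(c). If the extension is infinite, we take it as
$\gamma$. Otherwise it ends in a step with focus $\epsilon$, so there is
a first added step whose focus $q'$ is not at or below $q$. Let $\alpha'$
be the extension up to and including this step. Because $\alpha'$ is
focused, all its steps take place at or below $q$. Hence $\alpha'$ ends
in a term $C[z]$, and $q'$ is a proper prefix of $q$. The displayed steps
for $w = z$ form a focused reduction $\beta'$ from
$T_0\fillin{z} = C[z]$ with $\wt{\beta'} = \wt{\beta}$. Since
$\wt{\alpha'} \geqslant \wt{\alpha}$, the induction hypothesis applied to
$\alpha'$ and $\beta'$ yields $\gamma$.
\end{proof}

\begin{thm}
\label{thm:focus}
Let $s$ be well-formed.
\begin{enumerate}
\item
If $s \to^* t$ with cost $N$ then $s$ admits a focused reduction that is
either infinite, or closed and of cost at least $N$.
\item
If $s$ is non-terminating then $s$ admits an infinite focused reduction.
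\end{enumerate}
\end{thm}

\begin{proof}
For every finite reduction $\pi$ from a well-formed term there is a
focused reduction $\gamma$ from the same term with
$\wt{\gamma} \geqslant \wt{\pi}$. This follows by induction on the length
of $\pi$: Apply Lemma~\ref{lem:concat} with the first step of $\pi$ as
$\alpha$, and with the focused reduction obtained for the rest of $\pi$ as
$\beta$.

Reading $\wt{\cdot}$ as cost and applying Lemma~\ref{lem:progress}(c)
gives the first statement. For the second we read $\wt{\cdot}$ as length,
and find that $s$ admits arbitrarily long focused reductions. The finite
focused reductions from $s$ form a tree under the prefix order. This tree
is finitely branching, because labels are finite and a step from a given
term is determined by its position, the rule $\rho$, and the type
\eqref{r1}--\eqref{r6}. (The choice of anti-pattern affects neither the
result nor the focus, so we disregard it.) By K\"onig's lemma the tree
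has an infinite branch.
\end{proof}

\begin{exa}
In the first reduction of Example~\ref{ex:analysis} the last three steps
are focused. They enter both copies of $\m{g}^1(\m{0})$, so the step
$\m{c} \to \m{0}$ is inserted twice. Then the same happens to
$\m{g} \to \m{g}^1(\m{c})$, and we arrive at cost $5$. In the second
reduction $\m{g}^1(\m{0})$ is never entered. The attempt is finished by
$\m{e}(\m{g}^1(\m{0})) \to \m{e}(\m{0})$, and we arrive at cost $3$.
\end{exa}

\section{Labeled Reduction versus $\Xi(\RR)$}
\label{sec:main}

It remains to compare definitions. Both directions use reductions of the
shape
\begin{equation}
\tag{$\ast$}\label{eq:attempt}
\begin{aligned}
f_R(\vec{\ell}\sigma)
&\to f_R^{\rho,1}(\vec{\ell}\sigma,\lab{a}_1\sigma)
\to^* f_R^{\rho,1}(\vec{\ell}\sigma,b_1\sigma) \\
&\to f_R^{\rho,2}(\vec{\ell}\sigma,b_1\sigma,\lab{a}_2\sigma)
\to^* \cdots \\
&\to f_R^{\rho,j}(\vec{\ell}\sigma,b_1\sigma,\dots,b_{j-1}\sigma,
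\lab{a}_j\sigma)
\end{aligned}
\end{equation}
with $1 \leqslant j \leqslant k$. The root steps are of type \eqref{r2}
and \eqref{r4} and cost nothing. Between them are reductions
$\lab{a}_i\sigma \to^* b_i\sigma$ of the last argument, for
$1 \leqslant i < j$.

We write $\zeta$ in the statements of the two theorems to match
\cite{KMS17}. The first is their Theorem~5.11, and we prove it by the same
simulation as they do.

\begin{thm}
\label{thm:sound}
Let $\RR$ be a strong CCTRS and $s$ a labeled term.
\begin{enumerate}
\item
If $s \lto^* t$ with cost $N$ then $\zeta(s) \to^* \zeta(t)$ with cost
$N$.
\item
If $s \diverges$ then $\zeta(s)$ is non-terminating.
\end{enumerate}
\end{thm}

\begin{proof}
All positions in a labeled term are active. We show by induction on the
derivation of a step $s \lto t$ that $s \to^+ t$ with the same cost. A
mismatch is a step of type \eqref{r6} by Lemma~\ref{lem:AP}, and a
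success with $k = 0$ is a step of type \eqref{r1}. In the other cases the
induction hypothesis turns the evaluations of the conditions into
$\to$-reductions of the same cost. These give \eqref{eq:attempt}, followed
by a reduction of the last argument. For a success we have $j = k$ in
\eqref{eq:attempt} and finish with \eqref{r3}. For a failure we finish
with \eqref{r5}, which applies by Lemma~\ref{lem:AP}. This proves the
first statement.

If $s \desc t$ then \eqref{eq:attempt} gives $s \to^+ C[t]$ for a context
$C$ whose hole is active. As such contexts compose, an infinite sequence
of $\lto$ and $\desc$ steps yields an infinite $\to$-reduction.
\end{proof}

For focused reductions the simulation can be read backwards.

\begin{lem}
\label{lem:decode}
Let $\beta$ be a non-empty focused reduction from a ground labeled term
$s$.
\begin{enumerate}[label=(\alph*)]
\item
If $\beta\colon s \to^+ t$ is closed then $t$ is a labeled term and
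$s \lto^+ t$ with the cost of $\beta$.
\item
If $\beta$ is infinite then $s \diverges$.
\end{enumerate}
\end{lem}

\begin{proof}
As $s$ has no busy symbols, the first step of $\beta$ is either a closed
step of type \eqref{r1} or \eqref{r6}, or a step of type \eqref{r2}.

We first describe $\beta$ in the latter case. Let $p$ be the position of
the first step. Call a step of type \eqref{r3} or \eqref{r5} at $p$ an
\emph{exit}. Each step before the first exit leaves a busy symbol at $p$,
is not closed, and has its focus at or below $p$, so the next step is
again at or below $p$. The first exit, if there is one, is closed. Thus
the part of $\beta$ before the first exit (all of $\beta$ if there is
none) acts on $s|_p$ as in \eqref{eq:attempt}, with reductions
$\beta_i\colon \lab{a}_i\sigma \to^* b_i\sigma$ for $1 \leqslant i < j$,
followed by a reduction $\beta_j$ of the last argument $\lab{a}_j\sigma$.
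A single substitution $\sigma$ suffices because the other arguments are
inactive and $b_0,\dots,b_k$ share no variables. By \ref{F2} every
$\beta_i$ is focused. If $\beta_i$ is followed by a step at $p$ then it is
also closed, for otherwise its last step would have its focus strictly
below $p$ in the whole term.

(a) We use induction on the length of $\beta$. It suffices to identify a
non-empty initial part of $\beta$ with a $\lto$-step of the same cost,
since the rest is empty or covered by the induction hypothesis. A first
step of type \eqref{r1} is a success, and one of type \eqref{r6} is a
mismatch by Lemma~\ref{lem:AP}. If the first step is of type \eqref{r2}
then there is an exit, because $\beta$ is closed. So
$\beta_1,\dots,\beta_j$ are closed, and we consider them in turn. If
$\sigma$ maps $\Var(b_0,\dots,b_{i-1})$ to ground labeled terms, as it does
for $i = 1$, then $\beta_i$ starts in a ground labeled term. By the
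induction hypothesis (or trivially, if $\beta_i$ is empty) it ends in one
and yields a $\lto$-reduction of the same cost. For $i < j$ this shows
that $\sigma$ maps $\Var(b_i)$ to ground labeled terms too. Hence the part
of $\beta$ up to and including the first exit is a success if the exit
has type \eqref{r3}, and by Lemma~\ref{lem:AP} a failure if it has type
\eqref{r5}. In both cases the costs agree.

(b) It suffices to reach, by at least one $\lto$ or $\desc$ step, another
ground labeled term with an infinite focused reduction, since the argument
can then be repeated. If $\beta$ contains a closed step, we apply (a) to
the part of $\beta$ that ends with this step. Otherwise the first step is
of type \eqref{r2} and there is no exit, so $\beta_j$ is infinite.
Applying (a) in turn to $\beta_1,\dots,\beta_{j-1}$ as above gives
$\lab{a}_i\sigma \lto^* b_i\sigma$ for $1 \leqslant i < j$. Hence
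$s \desc \lab{a}_j\sigma$, and $\beta_j$ is an infinite focused reduction
from this ground labeled term.
\end{proof}

We arrive at completeness, which is Theorem~5.12 of \cite{KMS17}.

\begin{thm}
\label{thm:complete}
Let $\RR$ be a strong CCTRS and $s$ a ground labeled term.
\begin{enumerate}
\item
If $\zeta(s)$ is terminating and $\zeta(s) \to^* t$ with cost $N$, then
$s \lto^* t'$ with cost at least $N$ for some $t'$.
\item
If $\zeta(s)$ is non-terminating then $s \diverges$.
\end{enumerate}
\end{thm}

\begin{proof}
The term $s$ is well-formed. If it is terminating then
Theorem~\ref{thm:focus}(1) provides a closed focused reduction of cost at
least $N$. This reduction is empty or Lemma~\ref{lem:decode}(a) applies to
it. If $s$ is non-terminating then Theorem~\ref{thm:focus}(2) provides an
infinite focused reduction, and Lemma~\ref{lem:decode}(b) applies.
\end{proof}

The \emph{derivation height} $\m{dh}_{\lto}(s)$ is $\infty$ if
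$s \diverges$, and otherwise the supremum of the costs of the
$\lto$-reductions from $s$. Likewise, $\m{dh}_{\to}(t)$ is $\infty$ if $t$
is non-terminating, and otherwise the supremum of the costs of the
$\to$-reductions from $t$. Theorems~\ref{thm:sound}
and~\ref{thm:complete} together give the following.

\begin{cor}
If $\RR$ is a strong CCTRS then
$\m{dh}_{\lto}(s) = \m{dh}_{\to}(\zeta(s))$ for every ground labeled term
$s$. \qed
\end{cor}

\section{Conclusions}
\label{sec:conclusion}

Completeness of $\Xi$ comes down to the fact that focusing a reduction
loses neither cost nor length. This fact depends on three properties of
$\Xi(\RR)$: its rules are left-linear, they do not look inside a busy term
from above, and well-formed busy terms are reducible.

\subsection{Comparison with the Original Proof}

The idea of postponing some steps and evaluating other subterms eagerly is
already present in \cite{KMS17}. There the choice is made for each variable
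of a conditional rule, according to whether the variable is used again.
Since that depends on how the attempt ends, their Lemma~A.4 has separate
cases for unconditional, mismatching, successful, and failing
applications, each with its own substitutions and cost estimates. Their
Lemmata~A.5 and~A.6 go through the rule types again for minimal
non-terminating terms.

In Lemma~\ref{lem:concat} the choice is made for one suspended attempt,
and it depends only on whether the remaining reduction enters that attempt.
The conditions of the rules, their variables, and their outcomes do not
appear. The only estimate is that every step is kept at least once, and
for this reason non-termination needs no second rearrangement argument.
Our Lemmata~\ref{lem:AP} and~\ref{lem:progress} are variants of their
Lemmata~5.5 and~A.3.

\subsection{Related Work}

The closest relatives of focused reductions are Gmeiner's \emph{U-eager}
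and \emph{almost U-eager} derivations for unravelings~\cite{G14,G17}. In
a U-eager derivation every step takes place at or below all auxiliary
symbols present in the term, and focused reductions from labeled terms
are of this kind. Our definition constrains only consecutive steps, so
it also applies to terms that contain many suspended attempts, as the
backward induction requires. In \cite{G17} innermost derivations are
rearranged into almost U-eager ones, and these are translated back to
conditional reductions. Costs are not considered there.

Reflecting reachability from an unraveled system to the conditional one,
which in that literature is called soundness, goes back to
Marchiori~\cite{M96}. It has been established under various linearity
assumptions~\cite{GGS12,NSS12}. Schernhammer and Gramlich~\cite{SG10}
proved that quasi-decreasingness of a deterministic system is equivalent to
termination of its context-sensitive unraveling on original terms; see
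also~\cite{SS16}. This is the counterpart for unravelings of the second
statements of Theorems~\ref{thm:sound} and~\ref{thm:complete}. For
reachability, an unfinished attempt that is discarded can be ignored. For
cost it cannot, which accounts for the second case in the proof of
Lemma~\ref{lem:concat}.

Finally, delaying work that will be copied and carrying out work that would
be erased is the principle behind maximal and perpetual strategies in the
$\lambda$-calculus~\cite{RSSX99}. Lemma~\ref{lem:concat} applies this
principle to suspended evaluations of conditions.

\end{document}
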